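\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\reg}{reg}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\K{\mathcal K}
\def\a{\mathbf a}
\def\b{\mathbf b}
\def\c{\mathbf c}
\def\e{\mathbf e}
\def\w{\mathbf w}
\def\y{\mathbf y}
\def\m{\mathfrak m}
\def\k{\mathrm k}
\def\h{\widetilde H}

\begin{document}

\title[Integral closures and weighted oriented graphs]{A short proof of the regularity inequality for integral closures of edge ideals of weighted oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
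We give a short, self-contained proof that $\reg(\overline I)\le\reg(I)$ whenever $I$ is the edge ideal of a weighted oriented graph.
\end{abstract}

\maketitle

\section{Introduction}

The work of K\"uronya and Pintye \cite{KP} on log-canonical thresholds led to the following conjecture on the Castelnuovo--Mumford regularity of the integral closure $\overline I$ of an ideal $I$.

\begin{conj}\label{conj}
Every homogeneous ideal $I$ of a polynomial ring $S=\k[x_1,\ldots,x_n]$ over a field satisfies $\reg(\overline I)\le\reg(I)$.
\end{conj}

Minh and Vu \cite{MV} confirmed it for small powers of edge ideals of graphs, and other classes of monomial ideals are treated in \cite{CGZ,J,MQ}. Misra \cite{M} recently showed that it holds in three variables and fails for a monomial ideal in four. We consider a class of ideals which comes very close to containing that counterexample.

An \emph{oriented graph} $D$ on $[n]=\{1,\ldots,n\}$ is a directed graph without loops in which $(u,v)$ and $(v,u)$ are never both edges. We assume that its edge set $E(D)$ is nonempty. Following \cite{GMSVV,PRT}, one attaches to $D$ and a weight function $\w\colon[n]\to\ZZ_{>0}$ the \emph{edge ideal}
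$$I(D,\w)=\bigl(x_ux_v^{\w(v)}\mid (u,v)\in E(D)\bigr)\subseteq S.$$
Our purpose is to give a simpler proof of the main theorem of Minh, Vu, and Zhu \cite[Theorem 1.2]{MVZ}.

\begin{thm}\label{main}
For every oriented graph $D$, every weight function $\w$, and every field $\k$,
$$\reg\bigl(\overline{I(D,\w)}\bigr)\le\reg\bigl(I(D,\w)\bigr).$$
\end{thm}

As in \cite{MVZ}, we compare the degree complexes of $I=I(D,\w)$ and $\overline I$, a method that comes from \cite{T,MNPTV}. The argument in \cite{MVZ}, the only earlier one we know, uses induction on the graph to remove links and then reduces to exponents supported on sinks. In that case it computes the radical of $\overline I:x^{\a}$ and proves an acyclicity lemma by means of cones and Mayer--Vietoris sequences.

We keep the cones and the Mayer--Vietoris sequence, but need neither of the reductions, nor the generators of the radical. The point is that a degree complex of $\overline I$ is a union of induced subcomplexes of a degree complex of $I$. Passing to one of these subcomplexes may lower the homological degree. A count of edges shows that we recover the loss by raising each nonzero exponent $a_v$ to $\w(v)-1$. This also repairs a gap: the reduction to sinks in the arXiv version of \cite{MVZ} is not valid as stated (Remark \ref{rem}).

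\section{Degree complexes, regularity, and integral closures}

This section contains three general facts, none of which involves graphs. They are standard in substance, and we include their proofs. All homology has coefficients in $\k$.

\subsection{Simplicial complexes}
We allow the void complex $\emptyset$, which is acyclic, and the complex $\{\emptyset\}$, for which $\h_{-1}=\k$. For a complex $\Delta$ on $[n]$ and $W,L\subseteq[n]$, put
$$\Delta|_W=\{F\in\Delta\mid F\subseteq W\},\qquad \lk_\Delta L=\{F\subseteq[n]\setminus L\mid F\cup L\in\Delta\}.$$
Taking the link of $L$ commutes with unions and intersections of complexes. We call $\Delta$ a \emph{cone over $v$} if $F\cup\{v\}\in\Delta$ for all $F\in\Delta$. If this holds and $v\notin L$, then $\lk_\Delta L$ is also a cone over $v$, and so is acyclic.

The next lemma is a Mayer--Vietoris estimate of the kind used for Leray numbers; compare \cite{KM}.

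\begin{lem}\label{lem_union}
Let $X_T$ be simplicial complexes, indexed by the subsets $T$ of a finite set, such that $X_T\cap X_{T'}=X_{T\cap T'}$. Let $\K$ be a family of these subsets which is closed under taking subsets. If $\h_q(\bigcup_{T\in\K}X_T)\ne0$, then $\h_p(X_U)\ne0$ for some $U\subseteq T\in\K$ and some $p\ge q-|T\setminus U|$.
\end{lem}

\begin{proof}
We use induction on $|\K|$, the case $\K=\emptyset$ being vacuous. Take a maximal $T\in\K$, and let $Y$ be the union of the $X_{T'}$ with $T'\in\K\setminus\{T\}$. Then $X_T\cap Y=\bigcup_{T'\subsetneq T}X_{T'}$. By the Mayer--Vietoris sequence, one of
$$\h_q(X_T),\qquad \h_q(Y),\qquad \h_{q-1}(X_T\cap Y)$$
is nonzero. In the first case take $U=T$, and in the second apply induction. In the third, induction gives $\h_p(X_U)\neq0$ with $U\subseteq T'\subsetneq T$ and $p\ge q-1-|T'\setminus U|\ge q-|T\setminus U|$.
\end{proof}

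\subsection{Degree complexes and regularity}
Let $M$ be a nonzero proper monomial ideal of $S$, so that $\reg(M)=\reg(S/M)+1$. For $\a\in\NN^n$, write $|\a|=\sum_v a_v$ and $\supp\a=\{v\mid a_v>0\}$. For $F\subseteq[n]$, write $S_F=S[x_v^{-1}\mid v\in F]$. The \emph{degree complex}
$$\Delta_\a(M)=\{F\subseteq[n]\mid x^\a\notin MS_F\}$$
is the Stanley--Reisner complex of $\sqrt{M:x^\a}$. We use Takayama's formula \cite{T} in the following form; see also \cite{MNPTV}.

\begin{lem}\label{lem_reg}
The regularity of $S/M$ is the largest value of $|\a|+q+1$ such that
$$\h_q\bigl(\lk_{\Delta_\a(M)|_W}L\bigr)\ne0$$
for some $\a\in\NN^n$ and $W,L\subseteq[n]$ with $\supp\a\subseteq W\setminus L$. This value is attained with $W=[n]$.
\end{lem}

\begin{proof}
Write a multidegree as $\a-\c$, where $\a,\c\in\NN^n$ have disjoint supports, and let $L=\supp\c$. In this multidegree, $S_F/MS_F$ is one-dimensional if $L\subseteq F\in\Delta_\a(M)$, and zero otherwise. With $\m=(x_1,\ldots,x_n)$, the \v Cech complex therefore gives
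$$H_\m^{q+1+|L|}(S/M)_{\a-\c}\cong\h^q\bigl(\lk_{\Delta_\a(M)}L\bigr).$$
When nonzero, this group contributes $|\a|+q+1+|L|-|\c|$ to the regularity. The least possible value of $|\c|$ is $|L|$, so $\reg(S/M)$ is the stated maximum taken with $W=[n]$.

For any $W\supseteq\supp\a$, we have $\Delta_\a(M)|_W=\Delta_\a(M')$, where $M'=M+(x_v\mid v\notin W)$. It remains to see that $\reg(S/M')\le\reg(S/M)$. This holds because the Koszul complex of $S/M'$ over $\k[x_v\mid v\in W]$ is the part of the Koszul complex of $S/M$ in the multidegrees supported in $W$.
\end{proof}

\subsection{Integral closures}
Let $C(M)\subseteq\RR^n$ be the convex hull of the exponents of the minimal monomial generators of $M$. Then $\overline M$ is a monomial ideal, and $x^\a\in\overline M$ if and only if $\a\ge\c$ coordinatewise for some $\c\in C(M)$ \cite[Section 1.4]{SH}.

\begin{lem}\label{lem_closure}
Let $\a\in\NN^n$ and $F\subseteq[n]$.
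\begin{enumerate}
\item $F\notin\Delta_\a(\overline M)$ if and only if some $\c\in C(M)$ satisfies $c_v\le a_v$ for all $v\notin F$.
\item If $F\in\Delta_\a(\overline M)$, then there is $\y\in\RR_{\ge0}^n$, vanishing on $F$, such that $\y\cdot\c>\y\cdot\a$ for all $\c\in C(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the criterion above applied to $x^\a\prod_{v\in F}x_v^N$ for large $N$. In (2), the compact convex set $C(M)$ is thus disjoint from the closed convex set $Q=\{\c\in\RR^n\mid c_v\le a_v\text{ for all }v\notin F\}$, which contains $\a$. Choose $\y$ with $\sup_{\c\in Q}\y\cdot\c<\min_{\c\in C(M)}\y\cdot\c$. Since the supremum is finite, $\y$ is nonnegative and vanishes on $F$.
\end{proof}

\section{Weighted oriented graphs and the integral closures of their edge ideals}

We now prove Theorem \ref{main}. Put $I=I(D,\w)$. If $(u,v)\in E(D)$, we call $u$ an \emph{in-neighbor} of $v$. The corresponding generator of $I$ has exponent $\e_u+\w(v)\e_v$, where $\e_1,\ldots,\e_n$ are the unit vectors.

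\subsection{Degree complexes of the edge ideal and its integral closure}
Fix $\a\in\NN^n$ with $a_v<\w(v)$ for all $v$, and set
$$P=\supp\a,\qquad \b=\sum_{v\in P}(\w(v)-1)\e_v,\qquad \Delta=\Delta_\a(\overline I),\qquad \Gamma=\Delta_\a(I).$$
Note that $\Delta\subseteq\Gamma$. A generator $x_ux_v^{\w(v)}$ divides $x^\a$ in $S_F$ exactly when $u\in P\cup F$ and $v\in F$, and the same is true for $x^\b$. Hence, as in \cite[Lemma 3.1]{MVZ},
\begin{equation}\label{eq_gamma}
\Gamma=\{F\subseteq[n]\mid\text{no edge goes from $P\cup F$ to $F$}\}=\Delta_\b(I).
\end{equation}
For $F\subseteq[n]$, let
$$t(F)=\{v\in P\mid v\text{ has an in-neighbor in }F\setminus P\}.$$
This set decides whether a face of $\Gamma$ lies in $\Delta$. When $P$ consists of sinks, that can also be read off from \cite[Lemma 3.3]{MVZ}.

\begin{lem}\label{lem_exchange}
If $F\in\Delta$, $F'\in\Gamma$, and $t(F')\subseteq t(F)$, then $F'\in\Delta$.
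\end{lem}

\begin{proof}
Otherwise, Lemma \ref{lem_closure}(1) gives edges $(u_k,v_k)$ and a convex combination $\c=\sum_k\lambda_k(\e_{u_k}+\w(v_k)\e_{v_k})$, with all $\lambda_k>0$, such that $c_v\le a_v$ for $v\notin F'$. All $u_k$ and $v_k$ lie in $P\cup F'$, so $v_k\in P\setminus F'$ by \eqref{eq_gamma}. A vertex $v\in P\cap F'$ is then none of the $v_k$, so $c_v\le1\le a_v$. Thus $c_v\le a_v$ for every $v\in P$.

Whenever $u_k\notin P$, we have $v_k\in t(F')\subseteq t(F)$, and we replace $u_k$ by an in-neighbor of $v_k$ in $F\setminus P$. The resulting point of $C(I)$ agrees with $\c$ on $P$ and vanishes outside $P\cup F$. By Lemma \ref{lem_closure}(1), this contradicts $F\in\Delta$.
\end{proof}

\begin{lem}\label{lem_count}
Let $F\in\Delta$, and suppose that every vertex of $P\setminus t(F)$ has an in-neighbor in $P$. Then at most $|\b|-|\a|$ edges go from $P$ to $t(F)$.
\end{lem}

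\begin{proof}
Take $\y$ as in Lemma \ref{lem_closure}(2). For each $v\in P$, choose an in-neighbor $\pi(v)$, in $F\setminus P$ if $v\in t(F)$ and in $P$ otherwise. Put
$$R_v=\{u\in P\setminus\{v,\pi(v)\}\mid y_u\ge y_v\}.$$
We have $y_{\pi(v)}+\w(v)y_v>\sum_{u\in P}a_uy_u$. Since $a_u\ge1$ on $P$, and $y_{\pi(v)}=0$ if $\pi(v)\notin P$, it follows that
$$(\w(v)-a_v)\,y_v>\sum_{u\in P\setminus\{v,\pi(v)\}}y_u\ge|R_v|\,y_v.$$
Hence $|R_v|\le\w(v)-1-a_v$, and so $\sum_{v\in P}|R_v|\le|\b|-|\a|$.

Now let $(u,v)$ be an edge from $P$ to $t(F)$. Then $u\ne\pi(v)$ because $\pi(v)\notin P$, and $v\ne\pi(u)$ because $(v,u)$ is not an edge. So $u\in R_v$ or $v\in R_u$. Distinct edges have distinct sets of endpoints, so there are at most $\sum_{v\in P}|R_v|$ such edges.
\end{proof}

Here is a small illustration of the two complexes.

\begin{exm}\label{exm}
Let $I=(x_1x_2^2,\,x_2x_3^2,\,x_4x_3^2)$ and $x^\a=x_2x_3$. The facets of $\Gamma$ are $\{1,4\}$ and $\{2,4\}$. The only face with $t(F)=\{2,3\}$ is $\{1,4\}$, and it is not in $\Delta$, since $(x_1x_2x_3x_4)^2\in I^2$. For $\c\in C(I)$, the condition $c_1=0$ forces $c_3=2$, while $c_4=0$ forces $2c_2+c_3=4$. By Lemma \ref{lem_closure}(1), the facets of $\Delta$ are therefore $\{2,4\}$ and $\{1\}$. Thus $\Gamma$ is acyclic, but $\h_0(\Delta)\ne0$. This homology reappears in the induced subcomplex $\Gamma|_{\{1,2,3\}}$, which consists of two points.
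\end{exm}

\subsection{Comparison of the regularities}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem_reg}, there are $\a\in\NN^n$, a set $L$ disjoint from $P=\supp\a$, and an integer $q$ such that, with $\Delta=\Delta_\a(\overline I)$,
$$\reg(S/\overline I)=|\a|+q+1\qquad\text{and}\qquad\h_q(\lk_\Delta L)\ne0.$$
Every $\c\in C(I)$ has $c_v\le\w(v)$. So if $a_v\ge\w(v)$ for some $v$, then $\Delta$ is a cone over $v$ by Lemma \ref{lem_closure}(1), which is impossible as $v\notin L$. Hence $a_v<\w(v)$ for all $v$, and the previous subsection applies.

For $T\subseteq P$, let $\Gamma_T=\{F\in\Gamma\mid t(F)\subseteq T\}$. This is the restriction of $\Gamma=\Delta_\b(I)$ to the set $\{v\in[n]\mid t(\{v\})\subseteq T\}$, which contains $P=\supp\b$. Clearly $\Gamma_T\cap\Gamma_{T'}=\Gamma_{T\cap T'}$, and Lemma \ref{lem_exchange} gives
$$\Delta=\bigcup_{T\in\K}\Gamma_T,\qquad\text{where }\K=\{T\mid T\subseteq t(F)\text{ for some }F\in\Delta\}.$$
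Applying Lemma \ref{lem_union} to the complexes $\lk_{\Gamma_T}L$, we find $F\in\Delta$, $U\subseteq t(F)$, and $p$ with
$$\h_p(\lk_{\Gamma_U}L)\ne0\qquad\text{and}\qquad p\ge q-|t(F)\setminus U|.$$

Every $v\in P\setminus U$ has an in-neighbor in $P$. Indeed, otherwise $v$ has no in-neighbor in $P\cup F'$ for any $F'\in\Gamma_U$. Adding $v$ to $F'$ changes neither $P\cup F'$ nor $t(F')$, so by \eqref{eq_gamma} the complex $\Gamma_U$ is a cone over $v\notin L$, a contradiction.

Consequently Lemma \ref{lem_count} applies to $F$. As each vertex of $t(F)\setminus U$ receives an edge from $P$, it gives $|t(F)\setminus U|\le|\b|-|\a|$. Lemma \ref{lem_reg} now yields
\[\reg(S/I)\ge|\b|+p+1\ge|\a|+q+1=\reg(S/\overline I).\qedhere\]
\end{proof}

\begin{rem}\label{rem}
\begin{enumerate}
\item The proof in \cite{MVZ} deletes all out-neighbors of $\supp\a$. It concludes that $\Delta_\a(\overline I)=\Delta_\a(I)$ whenever $\a$ attains $\reg(S/\overline I)$ in Lemma \ref{lem_reg} with $W=[n]$ and $L=\emptyset$. This fails in Example \ref{exm}. There $I$ has the minimal resolution
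$$0\to S(-4)\oplus S(-5)\to S(-3)^3\to I\to0,$$
so $\reg(S/\overline I)\le\reg(S/I)=3$. The exponent $\a$ attains this value with $q=0$ and $L=\emptyset$, yet the two complexes differ. The reason is that the deleted vertex $3$ is needed for the relation $x_1x_2x_3x_4\in\overline I$.

\item The absence of opposite edges was used only in the last paragraph of the proof of Lemma \ref{lem_count}, and it cannot be dropped. Adding the edge $(3,2)$ in Example \ref{exm} gives the ideal
$$(x_1x_2^2,\ x_2x_3^2,\ x_3x_2^2,\ x_4x_3^2).$$
Up to renaming the variables, this is Misra's counterexample \cite[Theorem 5.1]{M} to Conjecture \ref{conj}. It has regularity $3$, and its integral closure has regularity $4$.
\end{enumerate}
\end{rem}

\end{document}
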